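\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Semi-degree threshold for anti-directed\\ Hamiltonian cycles of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeBiasio and Molla proved that, for sufficiently large $n$, a directed graph on $2n$ vertices with minimum out-degree and in-degree at least $n+1$ contains an anti-directed Hamiltonian cycle. We prove that this holds for every $n\geq 2$, and under a weaker degree condition. The bound is sharp for every $n$. For $n\geq 500$ we also determine all directed graphs on $2n$ vertices which have minimum out-degree and in-degree at least $n$ and no anti-directed Hamiltonian cycle. The list is longer than the two counterexamples which were believed to be the only ones.
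\end{abstract}

\section{Introduction}

Our directed graphs (digraphs) have no loops, but may contain both $(u,v)$ and $(v,u)$. A \emph{non-edge} of a digraph $D$ is an ordered pair of distinct vertices which is not an edge. An oriented cycle or path is \emph{anti-directed} if each of its vertices is a source or a sink in it, and we abbreviate ``anti-directed Hamiltonian cycle'' to ADHC. Such a cycle has even length, so our digraphs will have $2n$ vertices with $n\geq 2$. We write $\deg^+(v,A)$ and $\deg^-(v,A)$ for the numbers of out-neighbors and in-neighbors of $v$ in $A$, and omit $A$ when $A=V(D)$. The \emph{minimum semi-degree} $\delta^0(D)$ is the least of all out-degrees and in-degrees.

In 1960, Ghouila-Houri \cite{GH} showed that a digraph $D$ on $2n$ vertices with $\delta^0(D)\geq n$ has a directed Hamiltonian cycle. In 1980, Grant \cite{G} conjectured that it also has an ADHC, and in 1983 Cai \cite{C} disproved this. H\"aggkvist and Thomason \cite{HT} showed that semi-degree $n+o(n)$ forces every orientation of a Hamiltonian cycle. Busch, Jacobson, Morris, Plantholt and Tipnis \cite{BJMPT} showed that an ADHC is forced by semi-degree $n+O(\sqrt n)$, and also, for all $n$, by semi-degree greater than $\frac98 n$. The exact threshold was then found for large digraphs.

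\begin{theorem}[DeBiasio, Molla \cite{DM}]\label{DM}
There exists $n_0$ such that every digraph $D$ on $2n\geq 2n_0$ vertices with $\delta^0(D)\geq n+1$ contains an ADHC.
\end{theorem}

Later, DeBiasio, K\"uhn, Molla, Osthus and Taylor \cite{DKMOT} proved that semi-degree $n$ forces each of the other orientations, and DeBiasio and Treglown \cite{DT} obtained an asymptotic version for total degree. Both results are again for large $n$.

The proof of Theorem \ref{DM} uses absorption and stability, and its $n_0$ is enormous. Our first result removes the restriction on $n$ and weakens the degree condition.

\begin{theorem}\label{main}
Let $n\geq 2$ and let $D$ be a digraph on $2n$ vertices with $\delta^0(D)\geq n$. If
\[
\deg^+(u)+\deg^-(v)\geq 2n+1\quad\text{for every non-edge }(u,v),
\]
then $D$ contains an ADHC. In particular, for every $n\geq 2$, every digraph on $2n$ vertices with minimum semi-degree at least $n+1$ contains an ADHC.
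\end{theorem}

Cai's example shows that neither $2n+1$ nor $n+1$ can be lowered, for any $n$. We next describe the digraphs which fail at semi-degree $n$. The digraphs $F_{2n,k}$, $F^1_{2n}$ and $F^2_{2n}$ below are those of \cite{DM}, and $F^1_{2n}$ is Cai's example.

\begin{definition}\label{def:exc}
Take disjoint sets $X_1,X_2$ of size $n-k$ and $Y_1,Y_2$ of size $k$. The digraph $F_{2n,k}$ on their union consists of all edges from $Y_i\cup X_{3-i}$ to $Y_i\cup X_i$, for $i=1,2$. When $k=1$, write $Y_i=\{y_i\}$ and fix $x\in X_1$.
\begin{enumerate}
\item $F^1_{2n}$ is $F_{2n,1}$ together with the directed $2$-cycle $y_1y_2y_1$.
\item $F^2_{2n}$ is $F_{2n,1}$ together with the directed triangle $y_1y_2xy_1$. The family $\mathcal F^2_{2n}$ consists of the digraphs obtained from $F^2_{2n}$ by adding any set of edges, in either direction, between $x$ and $X_1\setminus\{x\}$.
\item $F^3_{2n}$ is $F_{2n,2}$ together with a directed $4$-cycle which alternates between $Y_1$ and $Y_2$.
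\end{enumerate}
A digraph is \emph{exceptional} if it is isomorphic to $F^1_{2n}$, to $F^3_{2n}$ or to a member of $\mathcal F^2_{2n}$.
\end{definition}

\begin{theorem}\label{char}
Let $n\geq 500$ and let $D$ be a digraph on $2n$ vertices with $\delta^0(D)\geq n$. Then $D$ contains an ADHC if and only if $D$ is not exceptional.
\end{theorem}

The main theorem of \cite{DM} asserts that $F^1_{2n}$ and $F^2_{2n}$ are the only exceptions when $n$ is large. Theorem \ref{char} corrects this as well as making the range of $n$ explicit. The other members of $\mathcal F^2_{2n}$ have more edges than either of these digraphs, while $F^3_{2n}$, unlike them, has no independent set of size $n-1$ for $n\geq3$. The omission occurs in Case 2.1 of the extremal argument in \cite{DM}, where two independent ``connecting edges'' are taken to be always sufficient. Theorem \ref{DM} is not affected.

In contrast to Theorem \ref{main}, Theorem \ref{char} does need a lower bound on $n$.

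\begin{example}\label{small}
Gr\"unbaum \cite{Gr} showed that the regular tournament on $5$ vertices and the Paley tournament on $7$ vertices have no anti-directed Hamiltonian path. Add to either one a vertex joined in both directions to all others. The result has $2n$ vertices with $n\in\{3,4\}$, has minimum semi-degree $n$, and has no ADHC. It is not exceptional, since it is not regular and has no pair of non-adjacent vertices.
\end{example}

An \emph{anti-directed $2$-factor} is a spanning union of disjoint anti-directed cycles. Diwan, Frye, Plantholt and Tipnis \cite{DFPT} conjectured that semi-degree $n$ forces one whenever $2n\geq 8$. Two vertices of the Paley tournament on $7$ vertices have only one common out-neighbor, so this tournament has no anti-directed $4$-cycle. Hence the $8$-vertex digraph of Example \ref{small} is a counterexample. On the other hand, for $n\geq 500$ and $k\in\{1,2\}$, the digraph $F_{2n,k}$ has an anti-directed $2$-factor with two cycles. One cycle consists of $Y_1$, two vertices of $X_2$ and $k+2$ vertices of $X_1$, and the other covers the rest. We thus get the following statement, which is given in \cite{DM} for large $n$.

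\begin{corollary}
If $n\geq 500$, then every digraph on $2n$ vertices with minimum semi-degree at least $n$ has an anti-directed $2$-factor with at most two cycles.
\end{corollary}

\section{Overview}

A \emph{bisection} of $D$ is an ordered partition $(S,T)$ of $V(D)$ with $|S|=|T|=n$. Let $G(S,T)$ be the undirected bipartite graph formed by the edges of $D$ from $S$ to $T$. Its Hamiltonian cycles are exactly the ADHCs with source set $S$ and sink set $T$. If $\delta^0(D)\geq n$, then $G(S,T)$ has no isolated vertex.

We choose the bisection at random. This was done in \cite{BJMPT,DFPT}, where the vertices of small degree in $G(S,T)$ are counted with weights, at a cost of order $\sqrt n$ in the semi-degree. We count \emph{non-adjacent pairs} of small degree sum instead. With suitable weights, a non-Hamiltonian graph has total weight at least $1$, while the expected weight is just below $1$. This proves Theorem \ref{main}. For Theorem \ref{char} we refine the count, and find that it can fail only in the following situation.

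\begin{definition}
Let $c:=\lfloor n/29\rfloor$. A digraph on $2n$ vertices is \emph{extremal} if it has non-empty vertex sets $A$ and $B$, not necessarily disjoint, with $|A|+|B|\geq 2n-c$ and no edge from $A$ to $B$.
\end{definition}

As in \cite{DM}, we treat an extremal digraph by splitting it into two nearly complete bipartite pieces and looking for edges which join them. Given two partitions $\{U_1,U_2\}$ and $\{V_1,V_2\}$ of $V(D)$, put
\[
X_i:=U_{3-i}\cap V_i,\qquad Y_i:=U_i\cap V_i,\qquad X:=X_1\cup X_2,\qquad Y:=Y_1\cup Y_2.
\]
An edge from $U_i$ to $V_i$ is \emph{internal}. An edge from $U_{3-i}$ to $V_i$ is a \emph{connecting edge of type $i$}; its tail lies in $X_i\cup Y_{3-i}$ and its head lies in $X_i\cup Y_i$. For a bisection $(S,T)$, put $S_i:=S\cap U_i$ and $T_i:=T\cap V_i$, and call $S_i\cup T_i$ the $i$th \emph{block}. It always contains $Y_i$. An edge from $S$ to $T$ joins different blocks exactly when it is connecting. In Definition \ref{def:exc}, the edges of $F_{2n,k}$ are internal and the added edges are connecting.

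\begin{observation}\label{noADHC}
An exceptional digraph on $2n$ vertices has minimum semi-degree $n$ and no ADHC.
\end{observation}

\begin{proof}
The semi-degree is immediate. Suppose $C$ is an ADHC, and let $k=|Y_1|$. Both blocks are non-empty, so $C$ has a positive even number of connecting edges. This is impossible in $F^1_{2n}$. In a member of $\mathcal F^2_{2n}$, every connecting edge except $(y_1,y_2)$ contains $x$, so $C$ has exactly two. They cannot both contain $x$, since $x$ would then be alone in its block. So one of them is $(y_1,y_2)$. In $F^3_{2n}$, the cycle $C$ uses two opposite edges of the $4$-cycle, and by symmetry we may assume that they go from $Y_1$ to $Y_2$.

In both cases $Y_1$ consists of sources, $Y_2$ consists of sinks, and $C$ has exactly $k$ edges of type $2$. Every edge of $C$ inside $X_2\cup Y$ therefore has type $2$. But $|X_2\cup Y|=n+k$, and a cycle on $2n$ vertices has at least $2k$ edges inside any set of this size.
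\end{proof}

Theorem \ref{char} follows from Observation \ref{noADHC} and Theorems \ref{nonex} and \ref{ex} below.

\section{Non-extremal Case}

In this section we prove Theorem \ref{main}, along with the following result.

\begin{theorem}\label{nonex}
Let $n\geq 500$ and let $D$ be a digraph on $2n$ vertices with $\delta^0(D)\geq n$. If $D$ is not extremal, then $D$ contains an ADHC.
\end{theorem}

Let $G$ be a bipartite graph with parts $S,T$ of size $n\geq2$ and with no isolated vertex. A \emph{gap} is a non-adjacent pair $(x,y)\in S\times T$. It is \emph{light} if $\deg(x)+\deg(y)<n$, and \emph{tight} if $\deg(x)+\deg(y)=n$. A tight gap is \emph{closed} if there is no edge between $S\setminus N(y)$ and $T\setminus N(x)$. The \emph{weight} of a light or tight gap is
\[
w(x,y):=\varphi\big(\min\{\deg(x),\deg(y)\}\big),\qquad\text{where }\varphi(d):=\frac1{d(n-d)}.
\]
The function $\varphi$ decreases on $[1,n/2]$ and satisfies $\varphi(d)=\varphi(n-d)$. So $w(x,y)$ is at least both $\varphi(\deg(x))$ and $\varphi(\deg(y))$.

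\begin{lemma}\label{weights}
Suppose $G$ is not Hamiltonian.
\begin{enumerate}
\item The light and tight gaps have total weight at least $1$.
\item If $\delta(G)\geq 3$, then the light and closed gaps have total weight at least $1$.
\end{enumerate}
\end{lemma}

In the next two lemmas, $D$ is a digraph on $2n$ vertices with $\delta^0(D)\geq n$, the bisection $(S,T)$ is uniformly random, and $G=G(S,T)$. For a non-edge $(u,v)$ of $D$, we write $\Pr_{uv}$ for probability conditioned on $u\in S$ and $v\in T$.

\begin{lemma}\label{average}
Let $(u,v)$ be a non-edge of $D$, and let $\mathcal B$ be an event on which $(u,v)$ is a light or tight gap of $G$. If $\Pr_{uv}(\mathcal B)\leq\rho$, then
\[
\E\big[w(u,v)\mathbf 1_{\mathcal B}\big]<\frac{2(n-1)\rho+1}{n(n-1)(2n-1)}.
\]
\end{lemma}

\begin{lemma}\label{critical}
Suppose $n\geq 500$ and $D$ is not extremal. If $(u,v)$ is a non-edge with $\deg^+(u)=\deg^-(v)=n$, then $\Pr_{uv}\big((u,v)\text{ is light or closed}\big)\leq \frac12-\frac1{2n}$.
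\end{lemma}

We first deduce the two theorems. Theorem \ref{main} needs only Lemma \ref{weights}(i) and Lemma \ref{average}.

\begin{proof}[Proof of Theorem \ref{main}]
For each non-edge $(u,v)$, put
\[
\lambda(u,v):=\frac1{4n}\left(\frac1{2n-1-\deg^+(u)}+\frac1{2n-1-\deg^-(v)}\right).
\]
The two denominators count the non-edges leaving $u$ and entering $v$. Hence the sum of $\lambda$ over all non-edges is at most $1$.

Let $(u,v)$ be a non-edge with $\deg^+(u)+\deg^-(v)\geq 2n+1$. The two denominators add up to at most $2n-3$, so $\lambda(u,v)\geq \frac1{n(2n-3)}$. Given $u\in S$ and $v\in T$, move every other vertex to the opposite side. The values of $\deg_G(u)+\deg_G(v)$ before and after this change add up to $\deg^+(u)+\deg^-(v)$, so at most one of them is $n$ or less. Thus Lemma \ref{average} applies with $\rho=\frac12$. The expected contribution of $(u,v)$ to the total weight of the light and tight gaps is therefore less than
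\begin{equation}\label{budget}
\frac1{(n-1)(2n-1)}\leq\left(1-\frac1{2n^2}\right)\frac1{n(2n-3)}\leq\left(1-\frac1{2n^2}\right)\lambda(u,v).
\end{equation}
Summing over all non-edges, we see that the expected total weight is less than $1$. By Lemma \ref{weights}(i), $G(S,T)$ is Hamiltonian for some bisection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
Now count only the light and closed gaps. A non-edge with degree sum at least $2n+1$ contributes at most the amount in \eqref{budget}. Any other non-edge has $\deg^+(u)=\deg^-(v)=n$ and $\lambda(u,v)=\frac1{2n(n-1)}$. By Lemmas \ref{average} and \ref{critical}, its expected contribution is at most
\[
\frac{2n-2+2/n}{2n-1}\,\lambda(u,v)\leq\left(1-\frac1{2n^2}\right)\lambda(u,v).
\]
By Markov's inequality, the total weight is less than $1$ with probability at least $\frac1{2n^2}$. Also,
\[
\Pr(\delta(G)\leq 2)\leq 2n\cdot\frac{n+\binom n2(n-1)}{\binom{2n-1}{n}}\leq \frac{2n^4}{2^n}<\frac1{2n^2}.
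\]
So Lemma \ref{weights}(ii) shows that $G(S,T)$ is Hamiltonian for some bisection.
\end{proof}

\subsection{Weighting}

Let $H$ be an edge-maximal non-Hamiltonian bipartite graph on $S,T$ which contains $G$. Each gap of $H$ is joined by a Hamiltonian path. Every Hamiltonian path $x_1y_1\dots x_ny_n$ of $H$, with $x_1\in S$, satisfies
\begin{equation}\label{ore}
x_1y_i\in E(H)\ \Longrightarrow\ x_iy_n\notin E(H),
\end{equation}
since otherwise the two edges would give a Hamiltonian cycle. So every gap of $H$ is light or tight. This is the familiar argument behind the theorems of Moon and Moser \cite{MM} and of Bondy and Chv\'atal \cite{BC}. A gap of $H$ is a gap of $G$ of at least the same weight, and if it is light in $H$ then it is light in $G$. In this subsection, degrees and weights are taken in $H$ unless we say otherwise.

\begin{proof}[Proof of Lemma \ref{weights}(i)]
Let $h(z):=n-\deg(z)$ be the number of gaps containing $z$. For a gap $(x,y)$ with, say, $\deg(x)\leq\deg(y)$, we have $h(y)\geq \deg(x)$, and so
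\[
\frac1{h(x)}+\frac1{h(y)}\leq\frac1{n-\deg(x)}+\frac1{\deg(x)}=n\,w(x,y).
\]
Summed over all gaps, the left side counts the vertices which lie in a gap. As $K_{n,n}$ is Hamiltonian, there is some gap $(x,y)$, so there are at least $h(x)+h(y)\geq n$ such vertices.
\end{proof}

For the second part we use P\'osa's rotations \cite{P} to show that a tight gap which is not closed forces many vertices of small degree.

\begin{lemma}\label{rotation}
Suppose $\delta(H)\geq3$, and let $(x,y)$ be a tight gap of $H$ which is not closed. Then there is a non-empty set $R\subseteq S$ such that $\deg(z)\leq\min\{|R|+1,\deg(x)-1\}$ for all $z\in R$.
\end{lemma}

\begin{proof}
Let $b:=\deg(x)$ and $A:=S\setminus N(y)$. Then $|A|=b$, and every vertex of $A$ has degree at most $b$. Let $A^*$ be the set of those with degree exactly $b$. If $|A^*|\leq 2$, then $R=A\setminus A^*$ works. So assume $|A^*|\geq 3$.

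Let $P=x_1y_1\dots x_ny_n$ be any Hamiltonian path with $x_1\in A^*$ and $y_n=y$, and let $I:=\{i:x_i\in A\}$. By \eqref{ore} and since $\deg(x_1)=|I|$, we have $N(x_1)=\{y_i:i\in I\}$. Call $i\in I$, and also $x_i$, \emph{late} if some smaller index is not in $I$. For $i\in I$, rotation gives the Hamiltonian path
\[
P_i:=x_iy_{i-1}x_{i-1}\dots y_1x_1\,y_ix_{i+1}\dots x_ny_n.
\]
If $x_i\in A^*$, then the same reasoning applied to $P_i$ gives
\begin{equation}\label{nbhd}
N(x_i)=\{y_{l-1}:l\in I,\ 2\leq l\leq i\}\cup\{y_l:l\in I,\ l\geq i\}.
\end{equation}
If $i$ is not late, this set is $N(x_1)$. If $i$ is late, choose $j<i$ with $j\notin I$ and $j+1\in I$. Then $y_j\in N(x_i)\setminus N(x_1)$. Moreover $i-1\notin I$, since otherwise
\[
x_1y_1\dots x_j\ \ y_nx_n\dots y_ix_i\ \ y_jx_{j+1}\dots y_{i-1}\ \ x_1
\]
would be a Hamiltonian cycle. If $i<i'$ were both late with $x_i,x_{i'}\in A^*$, then \eqref{nbhd} would give the edges $x_iy_{i'}$ and $x_{i'}y_{i-1}$, and hence the Hamiltonian cycle
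\[
x_1y_1\dots x_{i-1}\ \ y_nx_n\dots y_{i'}\ \ x_iy_{i-1}\ \ x_{i'}y_{i'-1}\dots y_i\ \ x_1.
\]
So all but at most one vertex of $A^*$ have the same neighborhood as $x_1$. This holds for every choice of $x_1\in A^*$, and $|A^*|\geq3$, so all vertices of $A^*$ have the same neighborhood. We conclude that \emph{on a Hamiltonian path from $A^*$ to $y$, no vertex of $A^*$ is late.}

Now fix $P$ with $x_1=x$. There is a late index. Otherwise $I=\{1,\dots,b\}$, and as the gap is not closed there is an edge $x_iy_j$ with $i\leq b<j$. This edge and $P_i$ would contradict \eqref{ore}, because $x_jy\in E(H)$.

Let $R$ be the set of first vertices of those Hamiltonian paths which end with $x\,y_ix_{i+1}\dots y_n$ for some index $i$ that is late on $P$. Then $R\subseteq A$, and the paths $P_i$ show that $R$ contains every late vertex of $P$. Let $z\in R$, and let $Q$ and $i$ be a path and an index which witness this. Some vertex of $S\setminus A$ comes before $x$ on $Q$. As $x\in A^*$, the conclusion above shows that $z\notin A^*$, that is, $\deg(z)\leq b-1$.

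Finally, let $y'\neq y_i$ be a neighbor of $z$, and let $z'$ be its predecessor on $Q$. If $y'$ comes before $x$ on $Q$, then rotating $Q$ at $y'$ shows that $z'\in R$. Otherwise $z'=x_l$ for some $l>i$, and $x_l\in A$ by \eqref{ore}. Then $x_l$ is late on $P$, so again $z'\in R$. Hence $\deg(z)\leq|R|+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}(ii)]
If $H$ has no tight gap, then the proof of (i) counts only light gaps. If $H$ has a closed gap, then there are non-empty sets $A\subseteq S$ and $B\subseteq T$ with $|A|+|B|=n$ and no edge between them. In $G$, each pair in $A\times B$ is light or closed and has weight at least $\frac1{|A||B|}$, so we are done.

Suppose then that $H$ has tight gaps and that none is closed. Let $b$ and $b'$ be the least degrees of vertices in $S$ and in $T$, respectively, which lie in a tight gap. Then $b+b'\leq n$. Apply Lemma \ref{rotation} to a tight gap attaining $b$, and let $d$ be the largest degree in the resulting set. Then $3\leq d<b$, and we obtain a set $R\subseteq S$ of exactly $d-1$ vertices of degree at most $d$. Likewise we obtain $3\leq d'<b'$ and a set $R'\subseteq T$ of $d'-1$ vertices of degree at most $d'$. Every gap meeting $R\cup R'$ is light. By symmetry assume $d\leq d'$.

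The gaps at a vertex $z\in R$ have total weight at least $(n-\deg(z))\varphi(\deg(z))\geq 1/d$. If $z\in R'$, then $n-\deg(z)\geq n-d'\geq d+2$, so the gaps at $z$ which avoid $R$ have total weight at least
\[
\frac1{\deg(z)}\left(1-\frac{d-1}{n-\deg(z)}\right)\geq\frac3{d'(d+2)}.
\]
Altogether the light gaps have weight at least $\frac{d-1}d+\frac{3(d'-1)}{d'(d+2)}\geq\frac{d-1}d+\frac2{d+2}\geq1$.
\end{proof}

\subsection{Averaging}

Fix a non-edge $(u,v)$, and let $W:=V(D)\setminus\{u,v\}$ and $m:=n-1$. Then $N^+(u)$ and $N^-(v)$ lie in $W$. Under $\Pr_{uv}$, the set $T\cap W$ is a uniformly random $m$-subset of the $2m$-set $W$.

\begin{proof}[Proof of Lemma \ref{average}]
Let $\psi(d):=\varphi(d)-4/n^2$ for $1\leq d\leq n/2$, and $\psi(d):=0$ for larger $d$. Then $\psi$ is non-negative and non-increasing. When $u\in S$ and $v\in T$, we have
\[
w(u,v)\mathbf 1_{\mathcal B}\leq\frac4{n^2}\mathbf 1_{\mathcal B}+\psi(\deg_G(u))+\psi(\deg_G(v)).
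\]
Fix $n$ out-neighbors of $u$, and let $\xi\leq\deg_G(u)$ be the number of them in $T$. For $1\leq j\leq n-1$,
\[
{\Pr}_{uv}(\xi=j)=\frac{\binom nj\binom{n-2}{j-1}}{\binom{2n-2}{n-1}}=\frac{j(n-j)\binom nj^2}{n(n-1)\binom{2n-2}{n-1}},
\]
and $\xi$ takes no other value. This distribution is symmetric about $n/2$. Taking expectations under $\Pr_{uv}$ and using $\sum_{j=0}^n\binom nj^2=\binom{2n}n$, we get
\[
2\E\psi(\xi)=\E\varphi(\xi)-\frac4{n^2}<\frac{\binom{2n}n}{n(n-1)\binom{2n-2}{n-1}}-\frac4{n^2}=\frac2{n^2(n-1)}.
\]
The same bound holds for $v$. So the conditional expectation of $w(u,v)\mathbf 1_{\mathcal B}$ is less than $\frac{4\rho}{n^2}+\frac2{n^2(n-1)}$. Now multiply by $\Pr(u\in S,\,v\in T)=\frac n{2(2n-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{critical}]
Let $p$ and $q$ be the probabilities under $\Pr_{uv}$ that $(u,v)$ is tight and that it is closed. Exchanging $S\cap W$ with $T\cap W$ shows that $\deg_G(u)+\deg_G(v)$ is symmetric about $n$. So the probability to be bounded is $\frac{1-p}2+q$. We show that
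\begin{equation}\label{pq}
p\geq\frac{0.56}{\sqrt n}\qquad\text{and}\qquad q\leq\frac{0.24}{\sqrt n}.
\end{equation}
This suffices, since $0.04/\sqrt n\geq\frac1{2n}$.

The sets $P:=N^+(u)\setminus N^-(v)$ and $Q:=N^-(v)\setminus N^+(u)$ have a common size $\ell\leq n-2$. The gap is tight exactly when $|T\cap P|=|T\cap Q|$. If $\ell=0$ then $p=1$, so assume $\ell\geq1$, and let $j:=|T\cap(P\cup Q)|$. The distribution of $j$ is unchanged if we fix $T$ and choose the $2\ell$-set $P\cup Q$ at random. Taking the coefficient of $z^{2\ell}$ in $(1-z)^m(1+z)^m$ gives
\[
\big|\E(-1)^j\big|=\binom m\ell\Big/\binom{2m}{2\ell}\leq 1\Big/\binom m\ell\leq\frac1m.
\]
So $j$ is even with probability at least $\frac12(1-\frac1m)$. By Wallis's inequalities, $\binom{2i}i4^{-i}$ lies between $(\pi(i+\frac12))^{-1/2}$ and $(\pi(i+\frac14))^{-1/2}$ for every $i\geq 0$. Hence, given $j=2i$, the gap is tight with probability
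\[
\frac{\binom\ell i^2}{\binom{2\ell}{2i}}=\frac{\binom{2i}i\binom{2\ell-2i}{\ell-i}}{\binom{2\ell}\ell}\geq\frac{2\sqrt{\ell+1/4}}{\sqrt\pi\,(\ell+1)}\geq\frac2{\sqrt{\pi n}}.
\]
Thus $p\geq(1-\frac1m)/\sqrt{\pi n}\geq0.56/\sqrt n$.

For the bound on $q$, let $A:=W\setminus N^-(v)$ and $B:=W\setminus N^+(u)$. There are $k:=c-1$ edges from $A$ to $B$ with distinct tails and distinct heads. Otherwise, by K\H{o}nig's theorem, we could delete a total of at most $c-2$ elements from $A$ and $B$ and leave no edge from one to the other. Adding $u$ to the first set and $v$ to the second would then show that $D$ is extremal. If the gap is closed, none of these $k$ edges goes from $S$ to $T$.

The $k$ edges form disjoint directed paths and cycles. Suppose for a moment that sides are chosen by independent fair coins. A directed path with $r$ edges then has no edge from $S$ to $T$ with probability $(r+2)2^{-r-1}$. For a directed cycle with $r\geq 2$ edges the probability is $2^{1-r}$. Both are at most $(3/4)^r$. So, if $K\subseteq W$ is a set of $2k$ vertices containing all $k$ edges, at most $(3/4)^k4^k$ assignments of sides to $K$ are compatible with a closed gap. Under $\Pr_{uv}$, each has probability at most
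\[
\frac{\binom{2m-2k}{m-k}}{\binom{2m}m}=4^{-k}\prod_{i=m-k+1}^m\frac{2i}{2i-1}\leq4^{-k}\frac m{m-k}\leq\frac{29}{28}\,4^{-k}.
\]
Therefore $q\sqrt n\leq\frac{29}{28}(3/4)^{c-1}\sqrt{29(c+1)}$. We have $c\geq17$. The last expression is less than $0.238$ at $c=17$ and decreases with $c$, which proves \eqref{pq}.
\end{proof}

\section{Extremal Case}

Throughout this section $n\geq500$, and $D$ is an extremal digraph on $2n$ vertices with $\delta^0(D)\geq n$. We will use that $c\leq0.0345n$, $c+4\leq 0.0425n$ and $2c+2\leq0.073n$.

\begin{theorem}\label{ex}
The digraph $D$ contains an ADHC or is exceptional.
\end{theorem}

\subsection{Preprocessing}

We begin by choosing the partitions $\{U_1,U_2\}$ and $\{V_1,V_2\}$. Given these, let $D^*$ be obtained from $D$ by adding all missing internal edges, and put
\[
s:=|U_2|-n,\qquad t:=|V_1|-n,\qquad \mu:=\max\big\{2,\,2\min\{|s|,|t|\}\big\}.
\]

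\begin{proposition}\label{pre}
The partitions can be chosen so that the following hold.
\begin{enumerate}
\item $|s|+|t|\leq c$.
\item $\deg^+(u,V_i),\deg^-(v,U_i)\geq0.33n$ for $i=1,2$ and all $u\in U_i$ and $v\in V_i$.
\item If $|V_i|>n$, then $\deg^-(v,U_{3-i})\leq0.47n$ for all $v\in V_i$. If $|U_i|>n$, then $\deg^+(u,V_{3-i})\leq0.47n$ for all $u\in U_i$.
\item Let $S$ and $T$ be the sources and sinks of an ADHC of $D^*$ with at most $\mu$ connecting edges. Suppose that whenever $S_i$ and $T_i$ are both non-empty, the subgraph of $G(S,T)$ induced by $S_i\cup T_i$ has minimum degree greater than $2c+2$. Then $D$ contains an ADHC.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ and $B$ witness that $D$ is extremal. The semi-degree condition gives $|A|=n-\alpha$ and $|B|=n-\beta$ with $\alpha,\beta\geq0$ and $\alpha+\beta\leq c$. It also shows that each vertex of $A$ sends edges to all but at most $\beta$ vertices outside $B$. Likewise, each vertex of $B$ receives edges from all but at most $\alpha$ vertices outside $A$. Let
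\[
L:=\{v\notin B:\deg^-(v,A)<0.4n\},\qquad L':=\{v\notin B:\deg^-(v,V(D)\setminus A)\geq0.4n\}.
\]
Then $L\subseteq L'$. Each vertex of $L$ misses at least half of $A$, so $|L|\leq2\beta$. Choose $Z$ with $L\subseteq Z\subseteq L'$ and $|Z|$ as close to $\beta$ as possible, and put $V_2:=B\cup Z$. Choose $Z'\subseteq V(D)\setminus A$ in the same way, with $A,B$ exchanged, $\alpha$ in place of $\beta$ and all edges reversed, and put $U_1:=A\cup Z'$. Let $V_1$ and $U_2$ be the complements of $V_2$ and $U_1$. Then $|Z|\leq2\beta$ and $|Z'|\leq2\alpha$. Hence $|t|\leq\beta$ and $|s|\leq\alpha$, which gives (i).

By symmetry it is enough to check (ii) and (iii) for in-degrees. A vertex of $V_1$ has at least $0.4n$ in-neighbors in $A\subseteq U_1$. A vertex of $V_2$ has at least $0.4n$ in-neighbors outside $A$, and so at least $0.4n-2c\geq 0.33n$ in $U_2$. If $|V_1|>n$, then $Z=L'$, so each vertex of $V_1$ has fewer than $0.4n$ in-neighbors in $U_2$. If $|V_2|>n$, then $Z=L$, so each vertex of $V_2$ has fewer than $0.4n+2c\leq0.47n$ in-neighbors in $U_1$.

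For (iv), let $h:=2\max\{\alpha,\beta\}$, and note that $h+\mu\leq2c+2$. Let $G'$ consist of the connecting edges of the given cycle and the edges of $G(S,T)$ inside the blocks. We add the missing edges inside the blocks one at a time.

Adding an edge $xy$ with $x\in S_i$ and $y\in T_i$ cannot make a non-Hamiltonian $G'$ Hamiltonian if $x$ has at most $h$ non-neighbors in $T_i$. Indeed, suppose $x=x_1y_1\dots x_ny_n=y$ is a Hamiltonian path of $G'$. The vertex $y$ has more than $h+\mu$ neighbors $x_j\in S_i$, and $y_j\in T_i$ for more than $h$ of them. For one of these, $xy_j$ is an edge, so $G'$ is already Hamiltonian. The same holds if $y$ has at most $h$ non-neighbors in $S_i$.

In the first block we may therefore add all edges at the vertices of $A\cap S_1$. Each vertex of $T_1$ then misses at most $|Z'|\leq h$ vertices of $S_1$, so we may add the remaining edges. In the second block we argue in the same way, starting with $B\cap T_2$. The final graph contains the given cycle, so the original $G'$ is Hamiltonian.
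\end{proof}

Fix such partitions. From now on we use only properties (i)--(iv), and these have two symmetries. Exchanging the indices $1$ and $2$ replaces $(s,t)$ by $(-s,-t)$. Reversing all edges and replacing $U_i,V_i$ by $V_{3-i},U_{3-i}$ replaces $(s,t)$ by $(t,s)$. With $g:=n-|X_1|$, we have
\[
|Y_1|=g+t,\qquad|Y_2|=g+s,\qquad|X_1|-|X_2|=s+t.
\]

\subsection{Preliminary results}

For a connecting edge $e$, let $\gamma(e)$ be the number of its ends in $Y$. Let $\ep(e):=1$ if $e$ has type $1$, and $\ep(e):=-1$ if it has type $2$. For a matching $M$ of connecting edges, put $X':=X\setminus V(M)$, $Y_i':=Y_i\setminus V(M)$ and
\[
\kappa:=s+t+\sum_{e\in M}\ep(e)(\gamma(e)-1).
\]
We say that $M$ has \emph{good parity} if $X'\neq\emptyset$ or $\kappa\equiv2|Y_1'|\pmod4$.

\begin{lemma}\label{complete}
Let $M$ be a matching of connecting edges with good parity, such that $|M|$ is even and $2\leq|M|\leq\mu$. If $|\kappa|\leq|Y_1'|+|Y_2'|$ and $|\kappa|+|M|\leq c+4$, then $D$ contains an ADHC.
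\end{lemma}

\begin{proof}
We first choose integers $\sigma_0,\sigma_1,\sigma_2$, which will be the excess of sources over sinks in $X',Y_1',Y_2'$. Note that $\kappa\equiv|Y_1'|+|Y_2'|\equiv|X'|\pmod2$. So there are $\sigma_1,\sigma_2$ with
\[
\sigma_1-\sigma_2=\kappa,\qquad|\sigma_i|\leq|Y_i'|,\qquad\sigma_i\equiv|Y_i'|\pmod2.
\]
Choose them to minimize $|\sigma_1+\sigma_2|$, and put $\sigma_0:=-\sigma_1-\sigma_2$. Then $\sigma_0\equiv|X'|\pmod 2$. We claim that
\begin{equation}\label{sigma}
|\sigma_0|\leq|X'|\qquad\text{and}\qquad|\sigma_0|\leq\max\{|\kappa|,2\}.
\end{equation}
This is clear if $|\sigma_0|\leq1$, so suppose, by symmetry, that $\sigma_1+\sigma_2\geq2$. If both $\sigma_1$ and $\sigma_2$ can be decreased by $2$, then minimality gives $\sigma_1+\sigma_2=2$. In this case $\kappa=2\sigma_1-2\not\equiv2|Y_1'|\pmod4$, so $X'\neq\emptyset$ and thus $|X'|\geq2$. Otherwise $\sigma_i=-|Y_i'|$ for some $i$, and then $2\leq|\sigma_0|\leq|\kappa|-2|Y_i'|$. In this case $|Y_i|\leq|\kappa|+|M|\leq c+4$, so $|Y|\leq3c+8$ and $|X'|\geq2n-5c-8>|\kappa|$. This proves \eqref{sigma}.

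Put the tails of $M$ in $S$ and the heads in $T$. For $j=0,1,2$, put $|\sigma_j|$ vertices of the corresponding set $X',Y_1',Y_2'$ in $S$ if $\sigma_j>0$, and in $T$ otherwise. The number of vertices fixed in this way on each side is
\[
|M|+\tfrac12(|\sigma_0|+|\sigma_1|+|\sigma_2|)\leq|M|+\max\{|\kappa|,2\}\leq c+4.
\]
Split the rest of each of the three sets into pairs. Independently for each pair, put a random member in $S$ and the other in $T$. This gives a bisection. Counting the vertices of $X$, $Y\cap V(M)$ and $Y\setminus V(M)$ separately, we find
\begin{equation}\label{balance}
2(|T_1|-|S_1|)=2(|S_2|-|T_2|)=|X_1|-|X_2|+\sum_{e\in M}\ep(e)\gamma(e)-\sigma_1+\sigma_2=\sum_{e\in M}\ep(e).
\end{equation}

Let $u\in U_i$. By Proposition \ref{pre}(ii), we can choose $\lceil0.28n\rceil$ out-neighbors of $u$ in $V_i$ which were not fixed in $S$. The number of these in $T$ has mean at least $0.14n$, and is a constant plus a sum of at most $0.29n$ independent indicators. By Hoeffding's inequality \cite{H}, it is at most $0.073n$ with probability at most $\exp(-2(0.067n)^2/(0.29n))\leq e^{-0.03n}$. The same holds for in-neighbors. Since $4ne^{-0.03n}<1$, some outcome has
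\[
\deg^+(u,T_i),\ \deg^-(v,S_i)>2c+2\qquad\text{for $i=1,2$ and all $u\in U_i$, $v\in V_i$.}
\]
In particular $|S_i|,|T_i|>2|M|$.

List the edges of $M$ cyclically as $f_1,\dots,f_{2r}$. Each has one end in each block, and in $D^*$ the blocks are complete bipartite graphs. For each $j$, join the ends of $f_{2j-1}$ and $f_{2j}$ by a path in the first block, and the ends of $f_{2j}$ and $f_{2j+1}$ by a path in the second. In each block choose these paths disjoint, with at most one inner vertex in all but the last. By \eqref{balance}, the last can be chosen to cover the rest of the block. This gives an ADHC of $D^*$, and Proposition \ref{pre}(iv) applies.
\end{proof}

For two edges we have $|\kappa|\leq c+2$ and $|Y_1'|+|Y_2'|=2g+s+t-\sum_{e\in M}\gamma(e)$, so the lemma takes the following form.

\begin{corollary}\label{two}
Let $e,f$ be disjoint connecting edges such that $\{e,f\}$ has good parity. Then $D$ contains an ADHC in each of the following cases:
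\begin{enumerate}
\item both edges have type $1$, $g+s+t\geq1$ and $\gamma(e)+\gamma(f)\leq g+1$;
\item $e$ has type $1$, $f$ has type $2$, $\gamma(e)\leq g$ and $\gamma(f)\leq g+s+t$.
\end{enumerate}
\end{corollary}

Parity is good whenever the two edges miss a vertex of $X$. If $X=\emptyset$, it is good for two edges of the same type when $|Y_1|$ is odd, and for two edges of different types when $|Y_1|$ is even.

\subsection{Finding the ADHC}

We now prove Theorem \ref{ex}. The semi-degree condition shows that each $u\in U_i$ is the tail of at least $n-|V_i|$ connecting edges, and that each $v\in V_i$ is the head of at least $n-|U_i|$ connecting edges. For a vertex of $Y_i$, both bounds increase by one.

\medskip\noindent
\textbf{Case 1:} $(s,t)\neq(0,0)$. We show that $D$ contains an ADHC.

By symmetry we may assume $t\geq|s|$, so that $t\geq1$. Every vertex of $U_2$ is the tail of an edge of type $1$, and every vertex of $Y_2$ is the tail of at least two. By Proposition \ref{pre}(iii), no vertex is the head of more than $0.47n$ edges of type $1$. Since $0.95n>2(0.47n)+2$, we get:
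\begin{itemize}
\item[$(*)$] For every edge $e$ and every $R\subseteq U_2$ with $|R|\geq0.95n$, there is an edge of type $1$ which is disjoint from $e$ and has its tail in $R$.
\end{itemize}
Note also that $g+s+t=|Y_2|+t\geq1$.

\medskip\noindent
\textbf{Case 1.1:} $g<0$. Let $d:=-g$. Since $|Y_1|,|Y_2|\geq0$, we have $d\leq\min\{s,t\}\leq c/2$. As $|X_1|=n+d$, each vertex of $X_1$ has at least $d$ out-neighbors in $X_1$, and all edges inside $X_1$ have type $1$.

Suppose a maximum matching in $D[X_1]$ has fewer than $2d$ edges. Then more than $n-3d$ vertices of $X_1$ are uncovered, and each sends at least $d$ edges to the matching. If both ends of a matching edge receive such edges, then by maximality they receive them from a single vertex. So each matching edge receives at most $0.47n$ of them. Hence $d(n-3d)<2d\cdot0.47n$, which gives $d>0.02n>c/2$, a contradiction.

So $D[X_1]$ has a matching $M$ of size $2d\leq\mu$. It misses a vertex of $X$ and has $\kappa=s+t-2d=|Y|$. Thus Lemma \ref{complete} applies.

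\medskip\noindent
\textbf{Case 1.2:} $g\geq0$ and $|X|\geq5$. Any two disjoint connecting edges have good parity. If $g\geq3$, use $(*)$ with $R=U_2$ to find two disjoint edges of type $1$. If $g\in\{1,2\}$, use $R=X_1$ to find two with tails in $X_1$. If $g=0$ and there is an edge $e$ inside $X_1$, apply $(*)$ to $e$ with $R=X_1$. In each case Corollary \ref{two}(i) applies. If $g=0$ and $X_1$ is independent, then $D$ contains all edges from the $n$-set $X_1$ to its complement, and hence an ADHC.

\medskip\noindent
\textbf{Case 1.3:} $|X|\leq4$. Now $g\geq n-4$, so the inequalities in Corollary \ref{two} always hold, and $|Y_2|\geq n-c-4\geq0.95n$. Suppose there is a vertex $x\in X$. Every vertex of $Y_2$ is the tail of an edge of type $1$ avoiding $x$, so the count behind $(*)$ gives two disjoint edges of type $1$ avoiding $x$. Suppose $X=\emptyset$. If $|Y_1|$ is odd, take two disjoint edges of type $1$. If $|Y_1|$ is even, note that $|Y_2|=n-t<n$, so there is an edge of type $2$, and $(*)$ gives an edge of type $1$ disjoint from it. In each case the parity is good.

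\medskip\noindent
\textbf{Case 2:} $s=t=0$. Now $|Y_1|=|Y_2|=g$ and $|X_1|=|X_2|=n-g$. Every vertex of $Y$ lies in a connecting edge of each type. By symmetry, Corollary \ref{two}(i) also holds for two edges of type $2$.

\medskip\noindent
\textbf{Case 2.1:} $g=0$. Apply Proposition \ref{pre}(ii) and (iv) with $S=U_1$ and $T=V_1$.

\medskip\noindent
\textbf{Case 2.2:} $g=1$. Write $Y_i=\{y_i\}$. Suppose $y_1$ is the tail of two connecting edges. Then $D^*$ has an ADHC with sources $X_1\cup\{y_1\}$ and sinks $V_2$ whose connecting edges are these two. Here $T_1=\emptyset$, $S_2=U_2\setminus\{y_2\}$ and $T_2=V_2$, so Proposition \ref{pre}(ii) and (iv) give an ADHC of $D$. By the two symmetries, we may therefore assume that each of $y_1,y_2$ lies in exactly one connecting edge of each type. By Corollary \ref{two}(i), we may also assume that any two edges of the same type meet. So for each $i$, one of the following holds.
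\begin{itemize}
\item[(a)] The only edge of type $i$ is $(y_{3-i},y_i)$.
\item[(b)] For some $x_i\in X_i$, the edges of type $i$ are $(y_{3-i},x_i)$, $(x_i,y_i)$ and possibly some edges inside $X_i$ which contain $x_i$.
\end{itemize}
If (b) holds for both types, then Corollary \ref{two}(ii) applies to $(y_2,x_1)$ and $(y_1,x_2)$. So assume, by exchanging indices if necessary, that (a) holds for type $2$. The out-degrees of the vertices of $U_1$ and the in-degrees of the vertices of $V_2$ now force all internal edges to be present. Thus $D$ is $F^1_{2n}$ or a member of $\mathcal F^2_{2n}$.

\medskip\noindent
\textbf{Case 2.3:} $2\leq g\leq n-2$. As $|X|\geq4$, two disjoint connecting edges have good parity if each has an end in $Y$. Let $e$ be an edge of type $1$ with an end in $Y$. Choose $y_1\in Y_1$ and $y_2\in Y_2$ outside $e$, and edges $f_1,f_2$ of type $2$ with $y_i\in f_i$. If either is disjoint from $e$, then Corollary \ref{two}(ii) applies. Edges of different types can meet only in $Y$, so we may assume that
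\[
e=(y_2',y_1'),\qquad f_1=(y_1,y_2'),\qquad f_2=(y_1',y_2),\qquad\text{where }y_i'\in Y_i.
\]
If $g\geq3$, then Corollary \ref{two}(i) applies to $f_1$ and $f_2$.

If $g=2$, then $X$ is large, and by Corollary \ref{two}(ii) we may assume that every edge of type $1$ meets every edge of type $2$. The only possible edges of type $1$ which meet both $f_1$ and $f_2$ are $e$ and $(y_2,y_1)$. Both are present, since the edges of type $1$ cover $Y$. In the same way, $f_1$ and $f_2$ are the only edges of type $2$. So the connecting edges form the directed $4$-cycle $y_1y_2'y_1'y_2y_1$. The semi-degree condition forces all internal edges to be present, and $D$ is $F^3_{2n}$.

\medskip\noindent
\textbf{Case 2.4:} $g\geq n-1$. Here we need only two disjoint connecting edges with good parity.

First let $g=n-1$, and write $X_i=\{x_i\}$. If some edge $e$ of type $1$ lies inside $Y$, then the first paragraph of Case 2.3 gives two disjoint connecting edges which miss $x_1$. Otherwise $x_1$ is joined to every vertex of $Y$ by an edge of type $1$. Take an edge $f$ of type $2$ with an end in $Y$, and an edge $e$ of type $1$ joining $x_1$ to a vertex of $Y$ outside $f$. If $x_2\notin f$, the parity is good. If $x_2\in f$, then $\kappa=0$, and we choose the other end of $e$ in $Y_1$ or in $Y_2$ so that $|Y_1'|$ is even.

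Finally let $g=n$, so that $X=\emptyset$. The edges of type $1$ form a bipartite graph on $Y_1,Y_2$ with no isolated vertex, so two of them, $e$ and $e'$, are disjoint. If $n$ is odd, use these. If $n$ is even, take an edge $f$ of type $2$ at a vertex outside $e\cup e'$. It is disjoint from $e$ or from $e'$, and we use that pair.

This completes the proof of Theorem \ref{ex}, and with it the proof of Theorem \ref{char}. \qed

\section{Conclusion}

Theorem \ref{main} determines the semi-degree threshold for every even order. Our description of the counterexamples to Grant's conjecture is complete only for $n\geq500$, and by Example \ref{small} it fails for $n=3$ and $n=4$. The constant $500$ comes from comparing the estimates in \eqref{pq} with the room needed in Lemma \ref{complete}, and we have not been able to treat the remaining values.

\begin{problem}
Does Theorem \ref{char} hold for every $n\geq5$?
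\end{problem}

It would also be interesting to know whether the hypothesis $\delta^0(D)\geq n$ can be dropped from Theorem \ref{main}, leaving only the condition on degree sums.

\end{document}
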